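\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Critical norm for 4NLS]{Blow-up of the critical norm for a fourth order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe singularities of the focusing biharmonic NLS in the mass-supercritical and energy-subcritical range. For $\sigma<4$, the scale invariant Sobolev norm of every radial solution that blows up at a time $T$ grows at least like $|\log(T-t)|^{1/2}$, which is the exact growth for a self-similar collapse. Such a solution leaves behind a singularity at least as strong as $|x|^{-2/\sigma}$, and it has the self-similar rate, in time average, if and only if this singularity is no stronger. Without any symmetry, we prove that peak-type solutions collapse at that rate, as predicted by Baruch and Fibich.
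\end{abstract}

\subjclass[2010]{35Q55, 35B44, 35B45}
\keywords{Fourth order Schr\"odinger equation; critical norm; blow-up rate; self-similar collapse.}
\maketitle

\section{Introduction}

This paper is about the formation of singularities for the biharmonic NLS equation
\begin{equation}\label{4nls}
\begin{cases}
i\partial_t\psi-\gamma\Delta^2\psi+\mu\Delta\psi+|\psi|^{2\sigma}\psi=0,\\
\psi(0,x)=u_0(x)\in H^2(\R^N),
\end{cases}
\end{equation}
with $\gamma>0$ and $\mu\in\R$. Throughout, $4<\sigma N<4^*$, where $4^*=\infty$ for $N\le4$ and $4^*=4N/(N-4)$ for $N\geq5$. We write $\|\cdot\|_r$ for the $L^r$ norm and $B_R$ for the open ball of radius $R$ about the origin, and we set
$$
p=2\sigma+2,\qquad s=\frac N2-\frac2\sigma\in(0,2),\qquad q=\frac{\sigma N}{2}>2 .
$$
The flow conserves the mass $\|\psi\|_2^2$ and the energy
$$
E(\psi)=\frac\gamma2\|\Delta\psi\|_2^2+\frac\mu2\|\nabla\psi\|_2^2-\frac1p\|\psi\|_p^p .
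$$
For $\mu=0$ the equation is invariant under $\psi\mapsto R^{2/\sigma}\psi(R^4t,Rx)$. This scaling preserves the norms of $\dot H^s$ and $L^q$, which are called the critical norms.

\medskip

Equation \eqref{4nls} was proposed in \cite{KaSh,FiIlPa} to study the effect of a fourth order dispersion on self-focusing. Boulenger and Lenzmann \cite{BoLe} gave the first proof that its solutions can blow up, and Bonheure, Casteras, Gou and Jeanjean \cite{BCGJ} showed that this happens arbitrarily close to any radial ground state. Cylindrical data are treated in \cite{Go}, and the radial mass-critical case with $\mu=0$ was recently completed in \cite{LDi}. These proofs rule out global existence, but they do not tell what the singularity looks like.

The numerical and formal studies \cite{BaFi,BaFiMa1,BaFiMa} that motivated these works are much more specific. They find peak-type solutions, whose core shrinks like $(T-t)^{1/4}$ and leaves behind a tail $|x|^{-2/\sigma}$, and ring-type solutions, which are more singular. Little of this picture is known to hold for general solutions. An upper bound on a time average of the blow-up rate is given in \cite[Theorem 2]{BoLe} for radial solutions and a restricted range of powers. Concentration results are proved in \cite{Di,CGP} under the assumption that the critical Sobolev norm stays bounded. To our knowledge it was not known whether a blowing-up solution can satisfy this assumption, even in the radial class.

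For the second order equation, Merle and Rapha\"el \cite{MeRa} proved that the critical norms of a radial blowing-up solution exceed a small power of $|\log(T-t)|$. Their exponent is $1/12$ for the cubic equation in $\R^3$, and they note that it is probably not sharp. Their proof relies on the variance identity, which does not hold for \eqref{4nls}.

\medskip

Here we settle the question for radial solutions of \eqref{4nls}, and for $\sigma<4$ we obtain the exponents of the self-similar regime. We also relate the blow-up rate to the shape of the singularity.

\begin{definition}\label{def}
Let $\psi$ be a solution of \eqref{4nls} that blows up at a time $T<\infty$. It has the \emph{self-similar rate} if, for some $C$ and all $t$ close to $T$,
\begin{equation}\label{ss}
\int_t^T\|\Delta\psi(t')\|_2^2\,dt'\le C(T-t)^{s/2}.
\end{equation}
It is of \emph{peak type} if there are $x_0\in\R^N$ and $A>0$ such that, for all $t$ close to $T$,
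$$
|\psi(t,x)|\le A\big(1+|x-x_0|^{-2/\sigma}\big)\quad\text{for a.e. }x\in\R^N .
$$
\end{definition}

The reverse of \eqref{ss} holds for every blowing-up solution, see Lemma \ref{lower}. So \eqref{ss} says that the quartic root law holds in time average. Our main result is the following.

\begin{thm}\label{thm1}
Let $N\geq2$ and $\sigma<4$. There are constants $c,C>0$, depending only on $N,\sigma,\gamma$, with the following property. If a radial solution $\psi$ of \eqref{4nls} blows up at a time $T<\infty$, then for all $t$ close to $T$
\begin{equation}\label{main}
\|\psi(t)\|_{\dot H^s}\geq c\,|\log(T-t)|^{1/2},\qquad \|\psi(t)\|_q\geq c\,|\log(T-t)|^{1/q}.
\end{equation}
More generally, every radial solution, global or not, satisfies at each time $t>0$ of its existence
\begin{equation}\label{apriori}
\|\Delta\psi(t)\|_2^2\le C\Big(t^{\frac s2-1}+|E(u_0)|+\mu^2\|u_0\|_2^2\Big)\exp\Big(C\min\big\{\|\psi(t)\|_{\dot H^s}^2,\|\psi(t)\|_q^q\big\}\Big).
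\end{equation}
\end{thm}

The condition $\sigma<4$ is automatic for $N\geq5$. For the remaining powers we obtain divergence, but no rate.

\begin{thm}\label{thm2}
Let $N\in\{2,3,4\}$ and $\sigma\geq4$. If a radial solution of \eqref{4nls} is bounded in $L^q$ on its maximal interval $[0,T)$, then $T=\infty$ and the solution is bounded in $H^2$.
\end{thm}

The next theorem needs no symmetry. It shows that both exponents in \eqref{main} are attained by any solution with the self-similar rate.

\begin{thm}\label{thm3}
Let $N\geq1$ and let $\psi$ blow up at $T<\infty$ with the self-similar rate.
\begin{enumerate}
\item As $t\to T$, $\psi(t)$ converges in $L^2$ to a function $\psi^*$, and $\int_{B_R}|\psi^*|^2\le CR^{2s}$ for all $R>0$.
\item There is $c>0$ such that $\|\psi(t)\|_{\dot H^s}^2\geq c|\log(T-t)|$ for all $t$ close to $T$.
\item For each $L>0$ there is $C_L$ such that
$$\|\psi(t)\|_{\dot H^s}^2+\|\psi(t)\|_q^q\le C_L|\log(T-t)|$$
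at all times $t$ close to $T$ at which $\|\Delta\psi(t)\|_2^2\le L(T-t)^{\frac s2-1}$. If $L$ is large, such times exist in $[T-2\tau,T-\tau]$ for all small $\tau$.
\end{enumerate}
\end{thm}

We then characterize the self-similar rate by the trace of the solution at the blow-up time. Note that $\int_{B_R}|x|^{-4/\sigma}dx$ is a multiple of $R^{2s}$.

\begin{thm}\label{thm4}
Let $N\geq2$, $\sigma<4$, and let $\psi$ be a radial solution that blows up at $T<\infty$. Then $|\psi(t)|^2dx$ converges vaguely to a finite measure $\nu$ as $t\to T$. Put $\Theta(R)=R^{-2s}\nu(B_R)$.
\begin{enumerate}
\item $\limsup_{R\to0}\Theta(R)\geq c$, where $c>0$ depends only on $N,\sigma,\gamma$.
\item $\psi$ has the self-similar rate if and only if $\limsup_{R\to0}\Theta(R)<\infty$. In this case $\liminf_{R\to0}\Theta(R)>0$.
\end{enumerate}
\end{thm}

Finally, we confirm in time average the rate predicted in \cite{BaFi} for peak-type solutions.

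\begin{thm}\label{thm5}
Let $N\geq1$. Every peak-type solution of \eqref{4nls}, radial or not, has the self-similar rate and satisfies \eqref{main} with some $c>0$.
\end{thm}

\begin{remark}
Let $N\ge2$, $\sigma<4$ and $\mu\geq0$. By \cite[Theorem 1.1]{BCGJ}, every radial ground state is a limit in $H^2$ of radial data that blow up in finite time. Theorems \ref{thm1} and \ref{thm4} apply to all these solutions, so the instability of ground states is also seen by the critical norms.
\end{remark}

\begin{remark}
We do not construct solutions with the self-similar rate. They are observed in \cite{BaFi}, and their construction is posed as a problem in \cite{BoLe}. The optimality of \eqref{main} is conditional on their existence. Non-radial solutions that are not covered by Theorem \ref{thm3} remain outside our results.
\end{remark}

The main tool is a regularity criterion, Proposition \ref{crit}. It says that a solution is regular at time $t$ if a weighted mass is small at this one time and at one scale $R$, in the spirit of \cite{CKN}. A blowing-up solution must therefore carry a fixed amount of critical norm at every scale. The idea of solving backward from the time $t$ and summing local masses over scales comes from \cite{MeRa}, as does the use of a radial interpolation inequality on annuli. The localized virial and its Riccati inequality come from \cite{BoLe}.

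Two further points are needed. First, the mass flux for \eqref{4nls} is of size $\|\Delta\psi\|_2^{3/2}$, and a virial of fixed radius just fails to make it integrable in time. We gain a power by shrinking the radius near both ends of the time interval; a time dependent radius was used in \cite{MeRaSz} to bound blow-up rates. Second, our estimates are linear in the weighted mass and never involve the full critical norm, so that nothing is lost when the scales are summed.

\medskip

Section \ref{sec:prelim} contains the preliminary estimates. The regularity criterion is established in Section \ref{sec:crit}, and the theorems are deduced in Section \ref{sec:proof}.

\section{Preliminary results.}\label{sec:prelim}

Replacing $\psi(t,x)$ by $\psi(t,\gamma^{1/4}x)$, we may and do assume that $\gamma=1$. We write
$$K(u)=\|\Delta u\|_2^2=\|\nabla^2u\|_2^2,\qquad P(u)=\|u\|_p^p,$$
and $K(t)$, $P(t)$ when $u=\psi(t)$. The Gagliardo--Nirenberg inequality reads
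\begin{equation}\label{GN}
P(u)\le C\|u\|_2^{\sigma(2-s)}K(u)^{\sigma N/4},\qquad\text{and}\qquad \frac{\sigma(2-s)}2+\frac{\sigma N}4=\sigma+1 .
\end{equation}

\subsection{The blow-up alternative and a lower bound on the rate}
By \cite[Proposition 4.1]{Pa}, problem \eqref{4nls} has a unique maximal solution $\psi\in C([0,T);H^2)$. It conserves mass and energy, and $K(t)\to\infty$ as $t\to T$ if $T<\infty$. By the equation, $\psi\in C^1([0,T);H^{-2})$.

In this subsection the constants may depend on the solution. Put $Y=1+K+P$. The conservation laws and the inequality $\|\nabla\psi\|_2^2\le\|\psi\|_2\|\Delta\psi\|_2$ give
\begin{equation}\label{Y}
Y\le C(1+K),\qquad Y\le C(1+P).
\end{equation}
Estimate \eqref{diff} below is a form of the classical H\"older continuity in time of finite energy solutions, see \cite{Ca}.

\begin{lem}\label{lower}
For $0\le t_0\le t<T$,
\begin{equation}\label{diff}
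\|\psi(t)-\psi(t_0)\|_2^2\le C\int_{t_0}^t\big(Y(t')+Y(t_0)\big)\,dt' .
\end{equation}
If $T<\infty$, then $\min\{K(t),P(t)\}\geq c(T-t)^{\frac s2-1}$ for $t$ close to $T$.
\end{lem}

\begin{proof}
By conservation of mass, the left side of \eqref{diff} has derivative $-2\operatorname{Re}\langle\partial_t\psi(t),\psi(t_0)\rangle$. By the equation and H\"older's inequality, its modulus is at most $C(Y(t)+Y(t_0))$. This proves \eqref{diff}.

If $T<\infty$, then $P(t)\to\infty$ by \eqref{Y}. Take $t_0$ with $P_0:=P(t_0)\geq1$, and let $t_1>t_0$ be the first time at which $P(t_1)=2^pP_0$. Then $Y\le CP_0$ on $[t_0,t_1]$, and \eqref{GN}, \eqref{diff} give
$$
P_0\le\|\psi(t_1)-\psi(t_0)\|_p^p\le C(t_1-t_0)^{\sigma(1-\frac s2)}P_0^{\sigma+1}.
$$
Hence $P_0\geq c(T-t_0)^{\frac s2-1}$. The bound for $K$ follows from \eqref{Y}.
\end{proof}

\subsection{A weighted mass}
Let $b=\frac{4+3\sigma}{4-\sigma}$ if $\sigma<4$, and $b=3$ if $\sigma\geq4$. Define
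$$
\delta=\frac{2-s}{b},\qquad \beta=4+2sb,\qquad w(x)=(1+|x|^2)^{-s-\frac\delta2},
$$
$$
m_R(u)=R^{-2s}\int_{\R^N}w(x/R)\,|u|^2\,dx,\qquad m=m_1 .
$$
Note that $2s+\delta<4$ and $|\nabla w|+|\Delta w|\le Cw\le C$. An integration by parts gives
\begin{equation}\label{grad}
\int w|\nabla u|^2=-\operatorname{Re}\int w\bar u\,\Delta u+\frac12\int|u|^2\Delta w\le m(u)^{1/2}K(u)^{1/2}+Cm(u).
\end{equation}

\begin{lem}\label{scales}
For every $u\in H^2(\R^N)$,
$$
\int_0^\infty m_R(u)\,\frac{dR}R\le C\|u\|_{\dot H^s}^2,\qquad \int_0^\infty m_R(u)^{q/2}\,\frac{dR}R\le C\|u\|_q^q .
$$
\end{lem}

\begin{proof}
The function $g(r)=r^{2s}(1+r^2)^{-s-\delta/2}$ is integrable for $dr/r$, and
$$m_R(u)=\int g(|x|/R)\,|x|^{-2s}|u|^2\,dx .$$
The first bound follows from Fubini's theorem and Hardy's inequality $\||x|^{-s}u\|_2\le C\|u\|_{\dot H^s}$, which holds since $0<s<N/2$.

The measure $g(|x|/R)|x|^{-N}dx$ has a finite mass independent of $R$, and $(N-2s)q/2=N$. So H\"older's inequality gives $m_R(u)^{q/2}\le C\int g(|x|/R)|u|^q\,dx$. Integrating in $R$ yields the second bound.
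\end{proof}

Away from the origin, we control the nonlinearity under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] $N\geq2$, $\sigma<4$ and $u$ is radial.
\item[(H2)] $N\geq2$, $\sigma\geq4$, $u$ is radial and $\|u\|_q\le A$.
\item[(H3)] $|u(x)|\le A\min\{|x|,r_0\}^{-2/\sigma}$ for some $r_0>0$.
\end{itemize}
We put $r_0=\infty$ in the first two cases. We say that a solution satisfies (H) on an interval if one of these hypotheses holds there with fixed $A$ and $r_0$. From here to the end of Section \ref{sec:crit}, constants depend on $N$ and $\sigma$, and on $A$ in cases (H2) and (H3). They never depend on $\mu$ or $r_0$.

\begin{lem}\label{exterior}
Let $u\in H^2(\R^N)$ satisfy one of {\rm(H1)--(H3)}, with $m(u)\le\Lambda$ and $r_0^{-4}\|u\|_2^2\le\Lambda$. Then for $\eta>0$ and $0<\rho\le1$,
$$
\int_{|x|\geq\rho}|u|^p\le\eta K(u)+C_\eta\,\rho^{-\beta}(\Lambda+\Lambda^b).
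$$
\end{lem}

\begin{proof}
Under (H3) we have $|u|^{2\sigma}\le C(\rho^{-4}w+r_0^{-4})$ for $|x|\geq\rho$, and the claim follows.

Now let $u(x)=f(|x|)$ be radial. Put $\mathcal C_r=\{r\le|x|<2r\}$ and $\alpha_r=r^{-2s}\int_{\mathcal C_r}|u|^2$. We claim that
\begin{equation}\label{annulus}
\int_{\mathcal C_r}|u|^p\le\eta\int_{\mathcal C_r}|\nabla^2u|^2+C_\eta\, r^{2s-4}(\alpha_r+\alpha_r^b).
\end{equation}
Replacing $u$ by $r^{2/\sigma}u(r\,\cdot)$ reduces this to $r=1$. Write $\alpha=\alpha_1$ and $\zeta=\int_{\mathcal C_1}|\nabla^2u|^2$. We have $|f''|\le|\nabla^2u|$ and $\int_{\mathcal C_1}|u|^p\le\alpha\|f\|_{L^\infty(1,2)}^{2\sigma}$. On the interval $(1,2)$, the Gagliardo--Nirenberg inequality gives, for $\ell\geq2$,
$$
\|f\|_\infty\le C\|f\|_\ell^{1-\vartheta}\|f''\|_2^{\vartheta}+C\|f\|_\ell,\qquad\vartheta=\frac2{2+3\ell}.
$$
Under (H1) we take $\ell=2$ and obtain
$$\int_{\mathcal C_1}|u|^p\le C\alpha^{1+3\sigma/4}\zeta^{\sigma/4}+C\alpha^{1+\sigma},\qquad\text{where } 1+\sigma\le b.$$
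Under (H2) we take $\ell=q$. Then $\sigma\vartheta<\frac4{3N}\le\frac23$, so $\int_{\mathcal C_1}|u|^p\le C\alpha(1+\zeta^{2/3})$. In both cases Young's inequality gives \eqref{annulus}.

Finally, $\alpha_r\le C\Lambda r^{-2s}$ for $r\le1$ and $\alpha_r\le C\Lambda r^\delta$ for $r\geq1$. So the last term of \eqref{annulus} is at most $C_\eta(\Lambda+\Lambda^b)$ times $r^{-\beta}$ for $r\le 1$, and times $r^{s-2}$ for $r\geq1$. It remains to sum over $r=2^j\rho$, $j\geq0$.
\end{proof}

\subsection{The mass flux and a localized virial inequality}
For real $f\in W^{2,\infty}(\R^N)$, the equation gives
\begin{equation}\label{flux}
\frac d{dt}\int f|\psi|^2=2\operatorname{Im}\int\big(2\nabla f\cdot\nabla\bar\psi+\bar\psi\,\Delta f\big)\Delta\psi+2\mu\operatorname{Im}\int\bar\psi\,\nabla f\cdot\nabla\psi .
\end{equation}
As in \cite{BoLe}, fix a smooth radial function $\varphi$ with $\varphi=|x|^2/2$ on $B_1$, $\varphi$ constant outside $B_{10}$, and $\varphi''(r)\le1$. Then also $\varphi'(r)\le r$, so that $\nabla^2\varphi\le\mathrm{Id}$. For $0<\rho\le1$ put $\varphi_\rho=\rho^2\varphi(\cdot/\rho)$ and
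$$
M_\rho(t)=2\operatorname{Im}\int\bar\psi\,\nabla\varphi_\rho\cdot\nabla\psi\,dx .
$$
With summation over repeated indices, let
$$
\mathcal L=[\Delta,\,2\nabla\varphi_\rho\cdot\nabla+\Delta\varphi_\rho]=4\,\partial_{jl}\varphi_\rho\,\partial_{jl}+4\nabla\Delta\varphi_\rho\cdot\nabla+\Delta^2\varphi_\rho .
$$
The virial identity is
\begin{equation}\label{virial}
M_\rho'=\operatorname{Re}\int(2\Delta\bar\psi-\mu\bar\psi)\,\mathcal L\psi-\frac{4\sigma}p\int|\psi|^p\Delta\varphi_\rho .
\end{equation}
This is the commutator computation of \cite[Lemma 3.1]{BoLe}, which does not use symmetry. It extends to $H^2$ solutions by regularization, as explained there. Under (H) the nonlinear term is harmless in this process. Indeed, $|\psi|^{2\sigma+1}\in L^2$ if $N\le4$. If $N\geq5$, then $|\psi|^{2\sigma}\le C|x|^{-4}$ on $B_{10}$, locally uniformly in time, by (H3) or by the radial Sobolev inequality. The inequalities of Hardy and Rellich then give $|\psi|^{2\sigma+1}\nabla\varphi_\rho\in H^{-1}$.

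All terms of lower order will be measured by the conserved quantity
$$
\cE=|E(\psi)|+(\mu^2+r_0^{-4})\|\psi\|_2^2 .
$$

\begin{lem}\label{diffineq}
Let $0<\Lambda\le\Lambda_0$. Suppose that $\psi$ satisfies {\rm(H)} on an interval $I$, and that
\begin{equation}\label{boot}
\cE\le\Lambda,\qquad m(\psi(t))\le\Lambda\quad\text{for }t\in I.
\end{equation}
Put $k=K/\Lambda$ and $y=M_\rho/\Lambda$, where $0<\rho\le1$. Then on $I$
\begin{align}
\Big|\frac d{dt}m(\psi)\Big|&\le C\Lambda(1+k^{3/4}),\label{d1}\\
|y|&\le C\rho\,(1+k^{1/4}),\label{d2}\\
y'&\le-(\sigma N-4)\,k+C\rho^{-\beta},\label{d3}
\end{align}
where $C$ may depend on $\Lambda_0$ but not on $\Lambda$ or $\rho$.
\end{lem}

\begin{proof}
By \eqref{grad} and \eqref{boot},
\begin{equation}\label{basic}
\|w^{1/2}\psi\|_2+|\mu|\|\psi\|_2\le2\Lambda^{1/2},\qquad\|w^{1/2}\nabla\psi\|_2\le C\Lambda^{1/2}(1+k^{1/4}).
\end{equation}
Inserting this in \eqref{flux} with $f=w$ gives \eqref{d1}. For $j\geq1$, the function $\nabla^j\varphi_\rho$ is bounded by $C_j\rho^{2-j}$ and supported in $\overline{B_{10}}$, where $w\geq c$. So \eqref{d2} also follows from \eqref{basic}.

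For \eqref{d3}, two integrations by parts and a density argument give
$$
\int\Delta\bar\psi\,\partial_{jl}\varphi_\rho\,\partial_{jl}\psi=\int\partial_{jl}\varphi_\rho\,\partial_{jn}\bar\psi\,\partial_{ln}\psi+O\Big(\int|\nabla^3\varphi_\rho||\nabla\psi||\nabla^2\psi|\Big).
$$
The first term on the right is at most $K$, because $\nabla^2\varphi_\rho\le\mathrm{Id}$. By \eqref{basic}, the error term and the other quadratic terms of \eqref{virial} are bounded by
$$
C\Lambda\big(k^{1/2}+\rho^{-1}(1+k^{3/4})+\rho^{-2}(1+k^{1/2})\big)\le\Lambda(\eta k+C_\eta\rho^{-4})
$$
for any $\eta>0$. Since $\Delta\varphi_\rho$ is bounded and equals $N$ on $B_\rho$, we obtain
$$
M_\rho'\le8K-\frac{4\sigma N}pP+C\int_{|x|\geq\rho}|\psi|^p+\Lambda(\eta k+C_\eta\rho^{-4}).
$$
Moreover
$$
8K-\frac{4\sigma N}pP=4\sigma NE-2(\sigma N-4)K-2\sigma N\mu\|\nabla\psi\|_2^2,
$$
with $|E|\le\Lambda$ and $|\mu|\|\nabla\psi\|_2^2\le\Lambda k^{1/2}$. We conclude by Lemma \ref{exterior}, taking $\eta$ small and using $\Lambda^b\le\Lambda_0^{b-1}\Lambda$.
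\end{proof}

\section{A regularity criterion.}\label{sec:crit}

We first show that the mass flux is integrable in time, whatever the size of $K$ at the ends of the interval. Let $\kappa=4/(4+3\beta)\in(0,1)$.

\begin{lem}\label{spacetime}
In the setting of Lemma \ref{diffineq}, let $I$ be compact with $|I|\le1$. If $J\subset I$ is an interval with $\operatorname{dist}(J,\partial I)\geq|J|$, then
\begin{equation}\label{st1}
\int_Jk\,dt\le C|J|^{\frac{4\kappa-1}3}.
\end{equation}
Furthermore,
\begin{equation}\label{st2}
\int_Ik^{3/4}\,dt\le C|I|^\kappa .
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\rho\le1$. By \eqref{d2} we have $k\geq c\rho^{-4}y^4-1$. So \eqref{d3} provides constants $c_1,C_1>0$ such that
$$
y'\le-c_1\rho^{-4}y^4\qquad\text{wherever }|y|\geq y_0:=C_1\rho^{1-\beta/4}.
$$
If $y(t)\le-y_0$, then $y$ decreases on $[t,\max I]$, and $(|y|^{-3})'\le-3c_1\rho^{-4}$ there. Hence
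$$|y(t)|^{-3}\geq3c_1\rho^{-4}(\max I-t).$$
If $y(t)\geq y_0$, the same argument applies on $[\min I,t]$ with time reversed. In all cases
$$
|y(t)|\le C_1\rho^{1-\beta/4}+C\rho^{4/3}\operatorname{dist}(t,\partial I)^{-1/3}.
$$
Let $\tau=|J|$. Integrating \eqref{d3} over $J$ and using this bound at its endpoints, we find
$$
\int_Jk\,dt\le C\big(\rho^{1-\beta/4}+\rho^{4/3}\tau^{-1/3}+\tau\rho^{-\beta}\big).
$$
We now choose $\rho=\tau^\kappa$. Each of the three terms then equals $\tau^{(4\kappa-1)/3}$, which proves \eqref{st1}.

By H\"older's inequality and \eqref{st1}, $\int_Jk^{3/4}\le C\tau^{1/4}\tau^{\kappa-1/4}=C\tau^\kappa$. For each $j\geq2$, the set where $2^{-j}|I|\le\operatorname{dist}(t,\partial I)\le2^{1-j}|I|$ is the union of two such intervals $J$ of length $2^{-j}|I|$. Summing over $j$ gives \eqref{st2}.
\end{proof}

\begin{prop}\label{crit}
Let $R>0$ and let $\psi$ be a solution that satisfies {\rm(H)} on $[t-R^4,t]$.
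\begin{enumerate}
\item For every $\Lambda_0>0$ there are $\tau_0\in(0,1]$ and $C$, independent of $\psi$ and $R$, with the following property. If $0<\Lambda\le\Lambda_0$, $m_R(\psi(t))\le\Lambda/2$ and $R^{4-2s}\cE\le\Lambda$, then
\begin{equation}\label{middle}
\int_{t-\frac23\tau_0R^4}^{t-\frac13\tau_0R^4}K(t')\,dt'\le C\Lambda R^{2s}.
\end{equation}
\item There is $\varepsilon_0>0$, independent of $\psi$ and $R$, such that
$$
m_R(\psi(t))\le\varepsilon_0\ \text{ and }\ R^{4-2s}\cE\le\varepsilon_0\qquad\Longrightarrow\qquad K(t)\le R^{2s-4}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in four steps.

\medskip\noindent
{\bf First step: scaling.} The function $R^{2/\sigma}\psi(t+R^4\,\cdot,R\,\cdot)$ solves \eqref{4nls} with $\mu$ replaced by $\mu R^2$. It satisfies (H) with the same $A$ and with $r_0$ replaced by $r_0/R$. Under this change $m_R$ becomes $m$, and both $K$ and $\cE$ are multiplied by $R^{4-2s}$. Since our constants do not depend on $\mu$ or $r_0$, we may assume that $R=1$ and $t=0$.

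\medskip\noindent
{\bf Second step: the weighted mass stays bounded backward in time.} Let $\tau\le1$ be such that $m(\psi)\le\Lambda$ on $I=[-\tau,0]$. By \eqref{d1} and \eqref{st2},
$$
m(\psi(-\tau))\le\frac\Lambda2+C\Lambda\tau^\kappa,
$$
where $C$ depends on $\Lambda_0$ but not on $\Lambda$. Choose $\tau_0\le1$ with $C\tau_0^\kappa\le1/4$. By continuity, $m(\psi)\le\Lambda$ on the whole of $[-\tau_0,0]$. Then \eqref{st1}, applied to the middle third of this interval, gives \eqref{middle}. This proves (1).

\medskip\noindent
{\bf Third step: a gap for the kinetic energy.} Take $\Lambda_0=1$ and $\Lambda=2\varepsilon_0\le1$, and let $k=K/\Lambda$. By the second step, \eqref{boot} holds on $[-\tau_0,0]$. On this interval, the Gagliardo--Nirenberg inequality on $B_1$ gives
$$
\int_{B_1}|\psi|^p\le C\|\psi\|_{L^2(B_1)}^{\sigma(2-s)}\|\psi\|_{H^2(B_1)}^{\sigma N/2}\le C\Lambda^{\sigma+1}(1+k)^{\sigma N/4}.
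$$
Lemma \ref{exterior} gives $\int_{|x|\geq1}|\psi|^p\le\frac12K+C\Lambda$. The definition of the energy yields
$$\frac12K\le\Lambda+\frac12\Lambda k^{1/2}+\frac1pP .$$
Since $p>2$, these three bounds imply
\begin{equation}\label{gap}
k\le C_2+C_2\Lambda^\sigma(1+k)^{\sigma N/4}\qquad\text{on }[-\tau_0,0],
\end{equation}
with $C_2$ independent of $\Lambda$.

\medskip\noindent
{\bf Fourth step: conclusion.} By \eqref{middle} there is $t_1\in[-\tau_0,0]$ with $k(t_1)\le C_3$, where $C_3$ is also independent of $\Lambda$. Put $L=C_2+C_3+2$, and choose $\varepsilon_0$ so small that
$$
C_2\Lambda^\sigma(1+L)^{\sigma N/4}\le1,\qquad L\Lambda\le1 .
$$
By \eqref{gap}, the continuous function $k$ never takes the value $L$ on $[-\tau_0,0]$. As $k(t_1)<L$, we get $k(0)<L$. Hence $K(0)\le1$, which proves (2).
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm5}.}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
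Suppose that $\psi\neq0$ satisfies (H) on $[0,T)$, where $T\le\infty$. For $0<t<T$ set
$$
\lambda(t)=K(t)^{-\frac1{4-2s}},\qquad R_0(t)=\min\Big\{t^{1/4},(\varepsilon_0/\cE)^{\frac1{4-2s}}\Big\},
$$
with $R_0(t)=t^{1/4}$ if $\cE=0$. If $R>\lambda(t)$, then $K(t)>R^{2s-4}$. So Proposition \ref{crit}\,(2) implies that
\begin{equation}\label{allscales}
m_R(\psi(t))>\varepsilon_0\qquad\text{for all }R\text{ with }\lambda(t)<R\le R_0(t).
\end{equation}
By Lemma \ref{scales},
$$
\log\frac{R_0(t)}{\lambda(t)}\le C\min\big\{\|\psi(t)\|_{\dot H^s}^2,\|\psi(t)\|_q^q\big\}.
$$
This is trivially true as well when $\lambda(t)\geq R_0(t)$. It can be rewritten as
\begin{equation}\label{apriori2}
K(t)\le\Big(t^{\frac s2-1}+\frac{\cE}{\varepsilon_0}\Big)\exp\Big(C\min\big\{\|\psi(t)\|_{\dot H^s}^2,\|\psi(t)\|_q^q\big\}\Big).
\end{equation}

A radial solution with $\sigma<4$ satisfies (H1), for which the constants depend only on $N$ and $\sigma$. Then \eqref{apriori2} is \eqref{apriori}. If $T<\infty$, Lemma \ref{lower} gives $\log K(t)\geq\frac12(1-\frac s2)|\log(T-t)|$ for $t$ close to $T$, and \eqref{main} follows. This proves Theorem \ref{thm1}.

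In the setting of Theorem \ref{thm2}, hypothesis (H2) holds with $A=\sup_t\|\psi(t)\|_q$. Then \eqref{apriori2} shows that $K(t)$ stays bounded as $t\to T$, and the blow-up alternative gives $T=\infty$.
\end{proof}

From now on the constants may again depend on the solution.

\begin{proof}[Proof of Theorem \ref{thm3}]
We divide the proof into three steps.

\medskip\noindent
{\bf First step: the limit in $L^2$.} By \eqref{ss} and \eqref{Y}, for every small $\tau$ there is $t_\tau\in[T-2\tau,T-\tau]$ such that
\begin{equation}\label{good}
\int_{t_\tau}^TY\,dt\le C\tau^{s/2},\qquad Y(t_\tau)\le C\tau^{\frac s2-1}.
\end{equation}
This proves the last assertion of (3). By \eqref{diff},
\begin{equation}\label{cauchy}
\|\psi(t)-\psi(t_\tau)\|_2^2\le C\tau^{s/2}\qquad\text{for }t_\tau\le t<T .
\end{equation}
Hence $\psi(t)$ has a limit $\psi^*$ in $L^2$, as in \cite{Me} for the second order equation. For $\tau=R^4$, H\"older's inequality gives
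$$\int_{B_R}|\psi(t_\tau)|^2\le CR^{N(1-\frac2p)}P(t_\tau)^{2/p}\le CR^{2s}.$$
Together with \eqref{cauchy}, this proves (1) for small $R$. For the other values of $R$ it follows from $\psi^*\in L^2$.

\medskip\noindent
{\bf Second step: the upper bound.} Let $\Pi_R$ be the projection onto the frequencies $|\xi|\le1/R$, and let $h_R(t)=\|(1-\Pi_R)\psi(t)\|_2$. Plancherel's theorem and the embedding $\dot B^s_{2,q}\subset L^q$ of \cite{Pe} give
\begin{equation}\label{besov}
\|\psi\|_{\dot H^s}^2=2s\int_0^\infty(R^{-s}h_R)^2\,\frac{dR}R,\qquad\|\psi\|_q^q\le C\int_0^\infty(R^{-s}h_R)^q\,\frac{dR}R .
\end{equation}
We always have $h_R(t)\le\|u_0\|_2$ and $h_R(t)\le R^2K(t)^{1/2}$. For small $R$, apply the latter at the time $t_\tau$ with $\tau=R^4$, and use \eqref{good} and \eqref{cauchy}. For the other values of $R$, use the former. This gives
\begin{equation}\label{hup}
h_R(t)\le CR^s\qquad\text{whenever }R^4\geq T-t .
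\end{equation}
Now split the integrals in \eqref{besov} at $R=(T-t)^{1/4}$ and $R=1$. If $K(t)\le L(T-t)^{s/2-1}$, the two outer ranges contribute at most a constant. By \eqref{hup}, the middle range contributes at most $C|\log(T-t)|$. This proves (3).

\medskip\noindent
{\bf Third step: the lower bound.} Bernstein's inequality and \eqref{hup} give, for $R^4\geq T-t$,
\begin{equation}\label{low}
\|\Pi_R\psi(t)\|_p\le C\sum_{j\geq0}(2^jR)^{-N(\frac12-\frac1p)}h_{2^{j+1}R}(t)\le CR^{\frac{2s-4}p}.
\end{equation}
Here we used that $s-N(\frac12-\frac1p)=\frac{2s-4}p<0$.

Let $R$ be small and $\tau=\theta R^4$, where $\theta\in(0,1/2]$ will be fixed below. The constants that follow do not depend on $\theta$ or $R$. By Lemma \ref{lower} and \eqref{low},
$$
P(t_\tau)\geq c\tau^{\frac s2-1},\qquad\|\Pi_R\psi(t_\tau)\|_p^p\le C\theta^{1-\frac s2}\tau^{\frac s2-1}.
$$
For small $\theta$ it follows that $\|(1-\Pi_R)\psi(t_\tau)\|_p^p\geq c\tau^{s/2-1}$. We apply \eqref{GN} to this function and use $K(t_\tau)\le C\tau^{s/2-1}$. Since $\sigma N/4-1=\sigma s/2$, the result is
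$$
h_R(t_\tau)^2\geq c\,\tau^{s/2}.
$$
The projection $\Pi_R$ commutes with the linear flow, and the mass is conserved. Therefore $|\frac d{dt}h_R^2|\le2P^{1-1/p}\|\Pi_R\psi\|_p$. By \eqref{low}, \eqref{good} and H\"older's inequality, for $t_\tau\le t<T$,
$$
|h_R(t)^2-h_R(t_\tau)^2|\le CR^{\frac{2s-4}p}\,\tau^{\frac1p}\,\tau^{\frac s2(1-\frac1p)}=C\theta^{\frac1p(1-\frac s2)}\tau^{s/2}.
$$
We fix $\theta$ so small that this is at most $\frac12h_R(t_\tau)^2$. Then $h_R(t)^2\geq c\,\theta^{s/2}R^{2s}$ for all small $R$ with $\theta R^4\geq T-t$. Inserting this in \eqref{besov} proves (2).
\end{proof}

The last two theorems rely on the following consequence of Proposition \ref{crit}.

\begin{lem}\label{rate}
Suppose that $\psi$ blows up at $T<\infty$ and satisfies {\rm(H)} near $T$. If there is $C_*$ such that $\limsup_{t\to T}m_R(\psi(t))\le C_*$ for all small $R$, then $\psi$ has the self-similar rate.
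\end{lem}

\begin{proof}
Take $\Lambda=\Lambda_0=2C_*+2$. For each small $R$, Proposition \ref{crit}\,(1) applies at all times $t$ close enough to $T$. Letting $t\to T$ in \eqref{middle} and setting $\tau=\tau_0R^4/3$, we get
$$\int_{T-2\tau}^{T-\tau}K\,dt\le C\tau^{s/2}\qquad\text{for all small }\tau.$$
Since $s>0$, a dyadic summation gives \eqref{ss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Rescale so that $T=1$, and apply Lemma \ref{spacetime} on $[0,t]$ with $\Lambda=\Lambda_0=\cE+\|u_0\|_2^2$. Letting $t\to T$ gives $\int_0^TK^{3/4}dt<\infty$. By \eqref{flux},
$$\Big|\frac d{dt}\int f|\psi|^2\Big|\le C_f(1+K^{3/4})\qquad\text{for }f\in C_c^\infty(\R^N).$$
So $\int f|\psi(t)|^2$ has a limit as $t\to T$. Since the mass is conserved, the same holds for every continuous $f$ that vanishes at infinity. This defines $\nu$.

In particular $m_R(\psi(t))$ converges to $m_R^*:=R^{-2s}\int w(x/R)\,d\nu$. As $\lambda(t)\to0$, \eqref{allscales} shows that $m_R^*\geq\varepsilon_0$ for all small $R$. Splitting $\R^N$ into $B_{LR}$ and dyadic annuli, we obtain for small $R$ and any $L\geq1$
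\begin{equation}\label{theta}
\varepsilon_0\le m_R^*\le L^{2s}\Theta(LR)+2^{2s}\sum_{j\geq0}(2^jL)^{-\delta}\,\Theta(2^{j+1}LR).
\end{equation}

Assume that $\limsup_{R\to0}\Theta(R)<\infty$; otherwise (1) is trivial. Then $\Theta$ is bounded on $(0,\infty)$, and we use \eqref{theta} in three ways.
\begin{itemize}
\item Taking $L=1$ and letting $R\to0$ gives (1), by Fatou's lemma.
\item Taking $L$ so large that the last term is at most $\varepsilon_0/2$ gives $\liminf_{R\to0}\Theta(R)>0$.
\item Taking $L=1$ shows that $m_R^*$ is bounded, so $\psi$ has the self-similar rate by Lemma \ref{rate}.
\end{itemize}
Conversely, if $\psi$ has the self-similar rate, Theorem \ref{thm3}\,(1) shows that $\nu=|\psi^*|^2dx$ and that $\Theta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
After translations in space and time, $\psi$ satisfies (H3) on $[0,T)$ with $r_0=1$. Hence \eqref{apriori2} holds, and \eqref{main} follows from Lemma \ref{lower} as before.

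To obtain the rate, we treat the regions $|x|\le1$ and $|x|\geq1$ separately. For $R\le1$ and all $t<T$, this gives
$$
m_R(\psi(t))\le A^2\int_{\R^N}w(x)\,|x|^{2s-N}\,dx+R^\delta\|u_0\|_2^2\le C_* .
$$
Lemma \ref{rate} now shows that $\psi$ has the self-similar rate.
\end{proof}

\end{document}
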